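\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\def\R{\mathbb{R}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\0{{\bf 0}}
\newcommand{\mba}{\boldsymbol{a}}
\newcommand{\mbe}{\boldsymbol{e}}
\newcommand{\mbs}{\boldsymbol{s}}
\newcommand{\mbt}{\boldsymbol{t}}
\newcommand{\mbu}{\boldsymbol{u}}
\newcommand{\mbv}{\boldsymbol{v}}
\newcommand{\mbw}{\boldsymbol{w}}
\newcommand{\mbx}{\boldsymbol{x}}
\newcommand{\limd}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\limfdd}{\stackrel{\rm fdd}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\title{Rectangent limits of L\'evy driven fractional random fields:\\ a short proof}
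\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pilipauskait\.e and Surgailis (2022) on local anisotropic scaling limits of rectangular increments of L\'evy driven fractional random fields on $\R^2$. It covers every stability index $0<\alpha\le2$, every scaling exponent $\gamma>0$ and all five limit fields. The main step is an elementary inequality that bounds an increment of the kernel by the values of one explicit function at the vertices of the rectangle. With this inequality, the existence of the limit fields and the convergence of the kernels in all regimes follow from a single integral of a power function. The driving noise is treated by one argument for all $0<\alpha<2$.
\end{abstract}

\section{Introduction}

This note is concerned with the increments of a random field (RF) $X$ over small rectangles of sides $\lambda t_1$ and $\lambda^\gamma t_2$, where $\gamma>0$ is fixed and $\lambda\downarrow0$. Write
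\[
X((\mbs,\mbt]):=X(t_1,t_2)-X(s_1,t_2)-X(t_1,s_2)+X(s_1,s_2),\qquad \lambda^\Gamma\mbt:=(\lambda t_1,\lambda^\gamma t_2).
\]
Pilipauskait\.e and Surgailis \cite{PS} call the limit of finite-dimensional distributions
\begin{equation}\label{Vlim}
\lambda^{-H(\gamma)}X((\mbt_0,\mbt_0+\lambda^\Gamma\mbt])\limfdd V_\gamma(\mbt),\qquad \mbt\in\R^2_+,\quad\lambda\downarrow0,
\end{equation}
the \emph{$\gamma$-rectangent RF} of $X$ at $\mbt_0$. They identify it for the \emph{L\'evy driven fractional RFs}
\begin{equation}\label{X}
X(\mbt):=\int_{\R^2}\big\{g(\mbt-\mbu)-g^0_1(t_1\mbe_1-\mbu)-g^0_2(t_2\mbe_2-\mbu)+g^0_{12}(-\mbu)\big\}M(\d\mbu),\qquad\mbt\in\R^2_+.
\end{equation}
Here $M$ is an infinitely divisible random measure that is approximately $\alpha$-stable on small sets, and $g$ has an anisotropic power-law singularity at the origin, described by two exponents $p_1,p_2>0$. The functions $g^0_1,g^0_2,g^0_{12}$ cancel in rectangular increments. Put
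\begin{equation}\label{par}
P:=\frac1{p_1}+\frac1{p_2},\qquad \kappa:=P-1+\frac P\alpha,\qquad\gamma_0:=\frac{p_1}{p_2}.
\end{equation}
The parameter region of \cite{PS} is $\frac{\alpha}{1+\alpha}<P<\alpha$, which is the same as $0<\kappa<P$. The main result of that paper, \cite[Thm.~1]{PS}, states that $V_\gamma$ exists for all $\gamma>0$ and changes only when $\gamma$ passes through $\gamma_0$. The \emph{unbalanced} limits, those with $\gamma\neq\gamma_0$, are listed in Table~\ref{tab}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\hline
Scaling & Parameter region & $V_\gamma$ & $H_1$ & $H_2$\\
\hline
$\gamma<\gamma_0$ & $0<\kappa<1/p_1$ & $\Upsilon_{\alpha,1}$ & $p_1\kappa$ & $0$\\
$\gamma<\gamma_0$ & $1/p_1<\kappa<P$ & $\tilde\Upsilon_{\alpha,2}$ & $1$ & $p_2(\kappa-1/p_1)$\\
$\gamma>\gamma_0$ & $0<\kappa<1/p_2$ & $\Upsilon_{\alpha,2}$ & $0$ & $p_2\kappa$\\
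$\gamma>\gamma_0$ & $1/p_2<\kappa<P$ & $\tilde\Upsilon_{\alpha,1}$ & $p_1(\kappa-1/p_2)$ & $1$\\
\hline
\end{tabular}
\caption{The unbalanced limits, defined in \eqref{Ups}. The exponent in \eqref{Vlim} is $H(\gamma)=H_1+\gamma H_2$.}\label{tab}
\end{table}

This trichotomy, known as \emph{scaling transition}, was first found for partial sums of lattice RFs over large rectangles; see \cite{ps2015,ps2016,pils2017} and also \cite{bier2017}. Limits with a Hurst index $0$ occur in \cite{sur2020}. For finite-variance lattice RFs a spectral approach is developed in \cite{sur2023}. Local limits under isotropic scaling are studied in \cite{falc2002,benn2004}, and power variations of fields of the form \eqref{X} in \cite{bass2021}. We know of no proof of \cite[Thm.~1]{PS} other than the original one.

The original proof has three parts. A criterion for the convergence of stochastic integrals is proved separately for $\alpha=2$, $1<\alpha<2$, $\alpha=1$ and $0<\alpha<1$. The limit kernels are then shown to lie in $L_\alpha$, one type at a time. Finally, the rescaled kernels are shown to converge by splitting the plane into several regions, differently in each of three regimes.

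We take from \cite{PS} the reduction to $L_\alpha$-convergence of kernels, the choice of scales, and the use of disjoint supports to obtain independent limits. The simplification comes from two changes.

First, one inequality (Proposition~\ref{vertex}) replaces the second part and the splittings around the singularities in the third. It holds for rectangles of every shape and position, including those that contain the singularity. It bounds each rescaled kernel by at most four translates of a function that lies in $L_\alpha$ exactly when $\kappa$ belongs to a certain interval. These intervals are $(0,P)$ and the four in Table~\ref{tab}. The inequality is in the spirit of Haj{\l}asz's pointwise description of Sobolev functions \cite{haj1996}; see \cite{kur2026} for multipoint inequalities in higher-order Sobolev spaces.

Second, we parametrize the L\'evy measure by the inverse of its tail, a device familiar from series representations \cite{fk1972}. The three cases with $\alpha<2$ then become one application of the dominated convergence theorem (DCT).

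No result of \cite{PS} is used in the proof. One assumption of \cite{PS} for $\alpha<1$ has to be read in the form in which it is applied there; see Remark~\ref{remsmall}.

Sec.~\ref{sec2} states the assumptions and deals with the noise. Sec.~\ref{sec3} deals with the kernel and defines the limit RFs. The theorem is stated and proved in Sec.~\ref{sec4}, and Sec.~\ref{sec5} contains some comments.

\begin{notation}
We put $\R^2_+:=(0,\infty)^2$, $\R^2_0:=\R^2\setminus\{\0\}$, $|\mbu|:=|u_1|+|u_2|$, $\mbe_1:=(1,0)$, $\mbe_2:=(0,1)$, and $\|f\|_\alpha^\alpha:=\int_{\R^2}|f|^\alpha$ for $f\in L_\alpha:=L_\alpha(\R^2)$. The constant $C$ may change from line to line, and $I(\cdot)$ is an indicator. Let $\Delta_i^af(\mbu):=f(\mbu+a\mbe_i)-f(\mbu)$. For $J\subset\{1,2\}$ and $\mba\in\R^2_+$ let
\[
\Delta_J^{\mba}:=\prod_{i\in J}\Delta_i^{a_i},\qquad \partial_J:=\prod_{i\in J}\partial_i,\qquad P_J:=\sum_{i\in J}\frac1{p_i},
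\]
where empty products are the identity. For $J=\{1,2\}$ we write $\Delta^{\mba}$ and $\partial_{12}$; the mixed derivative may be understood in either order. Statement numbers in \cite{PS} refer to the arXiv version.
\end{notation}

\section{Assumptions and preliminaries}\label{sec2}

Fix $0<\alpha\le2$ and $p_1,p_2>0$ with $0<\kappa<P$. For $r>0$ let
\[
\rho(\mbu):=\max\{|u_1|^{p_1},|u_2|^{p_2}\},\qquad D_r\mbu:=(r^{1/p_1}u_1,r^{1/p_2}u_2).
\]
Then $\rho(D_r\mbu)=r\rho(\mbu)$, $\det D_r=r^P$ and $\operatorname{Leb}\{\rho\le r\}=4r^P$.

\medskip
\noi{\bf\emph{Assumption} (G)$_\alpha$.} The functions $g$ and $g_0$ have derivatives $\partial_1,\partial_2,\partial_{12}$ on $\R^2_0$, and $g_0(D_r\mbu)=r^{P-1}g_0(\mbu)$ for all $r>0$. For every $J\subset\{1,2\}$,
\begin{equation}\label{G}
|\partial_Jg_0|\le C\rho^{P-1-P_J}\ \text{ on }\R^2_0,\qquad \partial_J(g-g_0)(\mbu)=o\big(\rho(\mbu)^{P-1-P_J}\big)\ \text{ as }\mbu\to\0.
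\end{equation}

\noi{\bf\emph{Assumption} (G)$^0_\alpha$.} The integrand in \eqref{X} belongs to $L_\alpha$ for each $\mbt$. For every $\delta>0$ the following holds.
\begin{itemize}
\item[(i)] If $\alpha\ge1$, then $\int_{|\mbu|>\delta}|\partial_{12}g|^\alpha\d\mbu<\infty$.
\item[(ii)] If $\alpha<1$, there is a function $\bar g$ on $\R^2_+$, nonincreasing in each variable, such that $\int_{|\mbu|>\delta}\bar g^\alpha\d\mbu<\infty$ and $|\partial_Jg(\mbu)|\le\bar g(|u_1|,|u_2|)$ for $J\ne\emptyset$, $|\mbu|>\delta$, $u_1u_2\neq0$.
\end{itemize}

The random measure $M$ is independently scattered, with $\E\e^{\i\theta M(A)}=\e^{-\operatorname{Leb}(A)\psi(\theta)}$ and
\begin{equation}\label{psi}
\psi(\theta):=\tfrac12\sigma^2\theta^2-\int_\R\Psi(\theta y)\nu(\d y),\qquad
\Psi(x):=\begin{cases}\e^{\i x}-1,&\alpha<1,\\ \cos x-1,&\alpha=1,\\ \e^{\i x}-1-\i x,&\alpha>1.\end{cases}
\end{equation}
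The tails of the L\'evy measure are denoted by $\bar\nu_+(y):=\nu([y,\infty))$ and $\bar\nu_-(y):=\nu((-\infty,-y])$, $y>0$.

\medskip
\noi{\bf\emph{Assumption} (M)$_\alpha$.} If $\alpha=2$, then $\sigma>0$ and $\int y^2\nu(\d y)<\infty$. If $\alpha<2$, then $\sigma=0$, the functions $y^\alpha\bar\nu_\pm(y)$ are bounded on $(0,\infty)$, and they have limits $c_\pm$ as $y\downarrow0$, with $c_++c_->0$. If $\alpha=1$, then $\nu$ is also symmetric.
\medskip

Let $\psi_2(\theta):=\frac12\sigma^2\theta^2$. For $\alpha<2$ let $\psi_\alpha$ be the function \eqref{psi} with $\sigma=0$ and with tails exactly $c_\pm y^{-\alpha}$. Then $\psi_\alpha(c\theta)=c^\alpha\psi_\alpha(\theta)$ for $c>0$. We denote by $W_\alpha$ the $\alpha$-stable random measure with exponent $\psi_\alpha$. The closed form of $\psi_\alpha$ (see \cite[Lemma~14.11]{sato}) shows that this is the random measure $W_\alpha$ of \cite{PS}.

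\begin{remark}\label{remdict}
In \cite{PS} the kernel is written as $g_0(\mbu)=(|u_1|^{q_1}+|u_2|^{q_2})^\chi L(\mbu)$ with $L$ invariant under $D_r$, and $p_i=q_i(Q-\chi)$, $Q=\frac1{q_1}+\frac1{q_2}$. The function $(|u_1|^{q_1}+|u_2|^{q_2})^{Q-\chi}$ is comparable to $\rho$, and $P=Q/(Q-\chi)$. So Assumption (G)$_\alpha$ of \cite{PS} is the one above together with the restriction $P\ne1$, which we do not need. The regions in \cite{PS} are described through $P_{c_1,c_2}:=\frac{c_1}{p_1}+\frac{c_2}{p_2}$. They agree with those in Table~\ref{tab}, because
\[
P_{\frac1\alpha,\frac{1+\alpha}\alpha}-1=\kappa-\tfrac1{p_1},\qquad P_{\frac{1+\alpha}\alpha,\frac1\alpha}-1=\kappa-\tfrac1{p_2}.
\]
\end{remark}

\begin{remark}\label{remsmall}
For $\alpha<1$, the monotone majorant is postulated in \cite{PS} on $|\mbu|>\delta_0$ for some $\delta_0$, but it is applied outside a small neighbourhood of the origin. Condition (ii) states it in the form applied. The two forms are equivalent if the derivatives of $g$ are locally bounded on $\R^2_0$: add to $\bar g$ a multiple of $I(|\mbu|\le\delta_0)$. With no condition at all on the region $\delta<|\mbu|\le\delta_0$, the theorem would be false; see Comment~3 in Sec.~\ref{sec5}.
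\end{remark}

The next proposition is a classical domain-of-attraction fact. It is all that we need to know about $M$.

\begin{proposition}\label{exponent}
Under (M)$_\alpha$, the function $\theta^{-\alpha}\psi(\theta)$ is bounded on $(0,\infty)$ and tends to $\psi_\alpha(1)$ as $\theta\to\infty$.
\end{proposition}

\begin{proof}
We have $|\Psi(x)|\le2(|x|^{\beta_1}\wedge|x|^{\beta_2})$, where $(\beta_1,\beta_2)=(0,1),(0,2),(1,2)$ in the three lines of \eqref{psi}. For $\alpha=2$ the claim follows from $\theta^{-2}|\Psi(\theta y)|\le2(\theta^{-1}|y|\wedge y^2)$ and the DCT.

Let $\alpha<2$, so that $\beta_1<\alpha<\beta_2$. Put $y_\pm(x):=\sup\{y>0:\bar\nu_\pm(y)>x\}$ for $x>0$, with $\sup\emptyset:=0$. On the positive and negative half-lines, $\nu$ is the image of Lebesgue measure under $y_+$ and $-y_-$ respectively. Hence
\[
\theta^{-\alpha}\psi(\theta)=-\sum_\pm\int_0^\infty\Psi\big(\pm\theta\,y_\pm(\theta^\alpha x)\big)\d x .
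\]
Inverting the tail conditions in (M)$_\alpha$ gives $\theta\,y_\pm(\theta^\alpha x)\le Cx^{-1/\alpha}$ for all $\theta,x>0$, and $\theta\,y_\pm(\theta^\alpha x)\to(c_\pm/x)^{1/\alpha}$ as $\theta\to\infty$. The integrands are thus dominated by the integrable function $C(x^{-\beta_1/\alpha}\wedge x^{-\beta_2/\alpha})$. By the DCT, the limit is the same expression for the tails $c_\pm y^{-\alpha}$, which is $\psi_\alpha(1)$.
\end{proof}

Since $\psi(-\theta)=\overline{\psi(\theta)}$, we have $|\psi(\theta)|\le C|\theta|^\alpha$ on $\R$. So the integral $\int f\,\d M$ extends from simple functions to $f\in L_\alpha$ by continuity in probability, and $\E\exp\{\i\int f\,\d M\}=\exp\{-\int\psi(f)\d\mbu\}$; cf.\ \cite{rajp1989}. The same holds for $W_\alpha$. For $F\in L_\alpha$ put
\[
M_r(F):=r^{-P/\alpha}\int_{\R^2}F(-D_r^{-1}\mbu)M(\d\mbu),\qquad W(F):=\int_{\R^2}F(-\mbu)W_\alpha(\d\mbu),
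\]
and let $W^{(s)}$, $s\ge0$, be independent copies of $W$. A change of variables gives
\[
\E\e^{\i\theta M_r(F)}=\exp\Big\{-\int_{\R^2}\psi^{(r)}(\theta F(\mbu))\d\mbu\Big\},\qquad\psi^{(r)}(\theta):=r^P\psi(r^{-P/\alpha}\theta).
\]
By Proposition~\ref{exponent}, $|\psi^{(r)}(\theta)|\le C|\theta|^\alpha$ for all $r>0$, and $\psi^{(r)}\to\psi_\alpha$ pointwise as $r\downarrow0$. In particular, uniformly in $r>0$,
\begin{equation}\label{negl}
\|F\|_\alpha\to0\quad\Longrightarrow\quad M_r(F)\to0\ \text{ in probability.}
\end{equation}

\begin{proposition}\label{noise}
Let $S\subset[0,\infty)$ be finite and $h_s\in L_\alpha$, $s\in S$. Let $r$, $\mu$ and $F$ vary so that $r\to0$, $\mu\to\infty$ and $\|F-\sum_{s\in S}h_s(\cdot+\mu s\mbe_2)\|_\alpha\to0$. Then $M_r(F)\limd\sum_{s\in S}W^{(s)}(h_s)$. In particular, $r\to0$ and $\|F-h\|_\alpha\to0$ imply $M_r(F)\limd W(h)$.
\end{proposition}

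\begin{proof}
Let $B:=\{|\mbu|<\epsilon\mu\}$, where $2\epsilon>0$ is smaller than the gaps in $S$. By \eqref{negl} we may replace $F$ by $\sum_s(h_sI(B))(\cdot+\mu s\mbe_2)$. The terms of this sum have disjoint supports. So, by the DCT,
\[
\int_{\R^2}\psi^{(r)}(\theta F)\d\mbu=\sum_{s\in S}\int_B\psi^{(r)}(\theta h_s)\d\mbu\ \to\ \sum_{s\in S}\int_{\R^2}\psi_\alpha(\theta h_s)\d\mbu.\qedhere
\]
\end{proof}

\section{Increments of the kernel and the $\alpha$-stable limit RFs}\label{sec3}

The increment $\Delta_J^{\mba}f(\mbu)$ is an alternating sum of the values of $f$ on the set $\mathcal V_J:=\{\mbu+\sum_{i\in J'}a_i\mbe_i:J'\subset J\}$. These points are the vertices of a \emph{box}, that is, of a point, a segment or a rectangle. If the box avoids $\0$, then the mean value theorem, applied once in each direction $i\in J$, gives
\begin{equation}\label{mvt}
\Delta_J^{\mba}f(\mbu)=\partial_Jf(\mbx)\prod_{i\in J}a_i\qquad\text{for some $\mbx$ in the box.}
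\end{equation}
This requires only that the derivatives exist on $\R^2_0$. The following bound holds whether or not the box avoids $\0$.

\begin{proposition}\label{vertex}
Let $|\partial_Jf|\le K\rho^{P-1-P_J}$ on $\R^2_0$ for all $J\subset\{1,2\}$. Then for all $J$, $\mba\in\R^2_+$ and $\mbu$ with $\0\notin\mathcal V_J$,
\begin{equation}\label{key}
|\Delta_J^{\mba}f(\mbu)|\le CK\sum_{\mbv\in\mathcal V_J}\rho(\mbv)^{P-1}\prod_{i\in J}\big(1\wedge a_i\rho(\mbv)^{-1/p_i}\big),
\end{equation}
where $C$ depends only on $p_1,p_2$.
\end{proposition}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being the hypothesis. Let $\mbw$ be a vertex at which $\rho$ is largest, and let $R:=\rho(\mbw)$.

Suppose that $a_i\le\frac12R^{1/p_i}$ for all $i\in J$. Choose $k\in\{1,2\}$ with $|w_k|=R^{1/p_k}$. Every point $\mbx$ of the box has $|x_k|\ge\frac12R^{1/p_k}$, so $2^{-p_k}R\le\rho(\mbx)\le R$. By \eqref{mvt}, $|\Delta_J^{\mba}f(\mbu)|\le CKR^{P-1}\prod_{i\in J}a_iR^{-1/p_i}$. This is the term $\mbv=\mbw$ of \eqref{key}.

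Otherwise $a_i>\frac12R^{1/p_i}$ for some $i\in J$, and the $i$th factor in \eqref{key} is at least $\frac12$ at every vertex. It then suffices to apply the induction hypothesis to both terms of
\[
\Delta_J^{\mba}f(\mbu)=\Delta_{J\setminus\{i\}}^{\mba}f(\mbu+a_i\mbe_i)-\Delta_{J\setminus\{i\}}^{\mba}f(\mbu).\qedhere
\]
\end{proof}

By \eqref{G}, $|\partial_Jg|\le C\rho^{P-1-P_J}$ in a neighbourhood of $\0$. Fix a smooth function $\zeta$ with compact support in this neighbourhood and equal to $1$ near $\0$. By the product rule, $\zeta g$ satisfies the same bounds on all of $\R^2_0$. Define
\[
g_r(\mbu):=r^{1-P}(\zeta g)(D_r\mbu),\qquad r>0.
\]
This rescaling preserves the bounds and leaves $g_0$ unchanged. Therefore, by \eqref{G},
\begin{equation}\label{gr}
\sup_{r>0}|\partial_Jg_r|\le C\rho^{P-1-P_J},\qquad\partial_J(g_r-g_0)\to0\ \text{ locally uniformly on $\R^2_0$ as }r\downarrow0.
\end{equation}

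\begin{proposition}\label{kernels}
Let (G)$_\alpha$ hold and $\mbt\in\R^2_+$. As $r\downarrow0$ and $\mu\downarrow0$ in any manner, the following limits belong to $L_\alpha$ and the convergence holds in $L_\alpha$:
\begin{itemize}
\item[(i)] $\Delta^{\mbt}g_r\to\Delta^{\mbt}g_0$, provided $0<\kappa<P$;
\item[(ii)] $\mu^{-1}\Delta_1^{\mu t_1}\Delta_2^{t_2}g_r\to t_1\Delta_2^{t_2}\partial_1g_0$, provided $\frac1{p_1}<\kappa<P$;
\item[(iii)] $\Delta_1^{t_1}g_r\to\Delta_1^{t_1}g_0$, provided $0<\kappa<\frac1{p_1}$.
\end{itemize}
\end{proposition}

\begin{proof}
All three limits hold a.e.\ by \eqref{gr}. For (ii), note that at any $\mbx$ with $x_2\neq0$, \eqref{mvt} gives
\[
\mu^{-1}\Delta_1^{\mu t_1}g_r(\mbx)=\mu^{-1}\Delta_1^{\mu t_1}g_0(\mbx)+t_1\partial_1(g_r-g_0)(\mbx')\to t_1\partial_1g_0(\mbx),
\]
where $|\mbx'-\mbx|\le\mu t_1$.

Let $(b_1,b_2)$ be the interval prescribed for $\kappa$, that is, $(0,P)$, $(\frac1{p_1},P)$ or $(0,\frac1{p_1})$. Put
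\[
\Phi:=\rho^{P-1}\big(\rho^{-b_1}\wedge\rho^{-b_2}\big).
\]
By \eqref{gr} and \eqref{key}, the left-hand side in each of (i)--(iii) is bounded in absolute value by $C\sum_{\mbv}\Phi(\mbv)$, the sum being over the vertices. In (ii) we use $\mu^{-1}(1\wedge\mu t_1\rho^{-1/p_1})\le t_1\rho^{-1/p_1}$ here. Since $\operatorname{Leb}\{\rho\le x\}=4x^P$ and $\alpha(P-1)+P=\alpha\kappa$,
\begin{equation}\label{int}
\|\Phi\|_\alpha^\alpha=4P\int_0^\infty\big(x^{\kappa-b_1}\wedge x^{\kappa-b_2}\big)^\alpha\,\frac{\d x}x<\infty .
\end{equation}
Each left-hand side is thus dominated by at most four translates of $C\Phi\in L_\alpha$, and the shifts stay bounded. So its $\alpha$th power is uniformly integrable and has uniformly small integrals outside large balls. Vitali's convergence theorem completes the proof.
\end{proof}

By Proposition~\ref{kernels} and its counterpart with the coordinates exchanged, the following RFs on $\R^2_+$ are well defined, the first for $0<\kappa<P$ and the others in the regions of Table~\ref{tab}:
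\begin{equation}\label{Ups}
\begin{gathered}
\Upsilon_{\alpha,0}(\mbt):=W(\Delta^{\mbt}g_0),\\
\tilde\Upsilon_{\alpha,1}(\mbt):=t_2W(\Delta_1^{t_1}\partial_2g_0),\qquad
\tilde\Upsilon_{\alpha,2}(\mbt):=t_1W(\Delta_2^{t_2}\partial_1g_0),\\
\Upsilon_{\alpha,1}(\mbt):=(W^{(t_2)}-W^{(0)})(\Delta_1^{t_1}g_0),\qquad
\Upsilon_{\alpha,2}(\mbt):=(W^{(t_1)}-W^{(0)})(\Delta_2^{t_2}g_0).
\end{gathered}
\end{equation}
They are the RFs denoted by the same symbols in \cite[Sec.~4]{PS}.

It remains to estimate the part of the kernel removed by $\zeta$. One bound serves for all regimes.

\begin{proposition}\label{far}
Under (G)$_\alpha$ and (G)$^0_\alpha$, $\|\Delta^{\mba}(g-\zeta g)\|_\alpha=O(a_1a_2)$ as $\mba\to\0$ in $\R^2_+$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $\zeta=1$ on $|\mbu|\le2\delta$, and let $|\mba|<\delta/4$. The increment $\Delta^{\mba}(g-\zeta g)$ vanishes on $|\mbu|\le\delta$. On $|\mbu|>\delta$, the function $\Delta^{\mba}(\zeta g)$ is uniformly $O(a_1a_2)$ by \eqref{mvt}, and it vanishes outside a fixed bounded set. So it suffices to show that
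\begin{equation}\label{tail}
\int_{|\mbu|>\delta}|\Delta^{\mba}g(\mbu)|^\alpha\d\mbu\le C(a_1a_2)^\alpha .
\end{equation}

\noi Case $\alpha\ge1$. An everywhere differentiable function on a compact interval with integrable derivative is absolutely continuous \cite[Thm.~7.21]{rudin}. Applying this twice, with Fubini's theorem, gives $\Delta^{\mba}g(\mbu)=\int_{[0,a_1]\times[0,a_2]}\partial_{12}g(\mbu+\mbs)\d\mbs$. Now \eqref{tail} follows from Minkowski's inequality.

\smallskip
\noi Case $\alpha<1$. Take $\bar g$ corresponding to $\delta/4$. Let $A$ be the set of $\mbu$ with $|\mbu|>\delta/2$ whose rectangle meets neither axis. For $\mbu\in A$, \eqref{mvt} gives $|\Delta^{\mba}g(\mbu)|\le a_1a_2\,\bar g(|v_1|,|v_2|)$, where $\mbv$ is the vertex nearest to $\0$ and $|\mbv|>\delta/4$. Hence $\int_A|\Delta^{\mba}g|^\alpha\le C(a_1a_2)^\alpha$.

Now let $|\mbu|>\delta$ and $-a_1<u_1<0$, so that the rectangle crosses the vertical axis. Then $\mbu+ja_1\mbe_1\in A$ for all integers $j\ne0$. As $\bar g$ is monotone and $\bar g^\alpha$ is integrable, $\bar g(x,y)\to0$ as $x\to\infty$ for each $y>0$. So $\Delta_2^{a_2}g(x,u_2)\to0$ as $|x|\to\infty$, by \eqref{mvt}. The telescoping series $\sum_j\Delta^{\mba}g(\mbu+ja_1\mbe_1)$ therefore sums to $0$, and since $\alpha<1$,
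\[
|\Delta^{\mba}g(\mbu)|^\alpha\le\sum_{j\ne0}|\Delta^{\mba}g(\mbu+ja_1\mbe_1)|^\alpha .
\]
Thus such $\mbu$ contribute at most $\int_A|\Delta^{\mba}g|^\alpha$ to \eqref{tail}. The same holds for rectangles crossing the horizontal axis.
\end{proof}

\section{Rectangent limits}\label{sec4}

By Remarks~\ref{remdict} and~\ref{remsmall}, the following statement contains \cite[Thm.~1]{PS}.

\begin{theorem}\label{main}
Let $X$ in \eqref{X} satisfy (G)$_\alpha$, (G)$^0_\alpha$ and (M)$_\alpha$, where $0<\alpha\le2$, $\frac\alpha{1+\alpha}<P<\alpha$ and $\kappa\notin\{\frac1{p_1},\frac1{p_2}\}$. Then \eqref{Vlim} holds for every $\gamma>0$ and $\mbt_0\in\R^2_+$, with
\[
V_\gamma=\begin{cases}V_+,&\gamma>\gamma_0,\\ V_-,&\gamma<\gamma_0,\\ \Upsilon_{\alpha,0},&\gamma=\gamma_0,\end{cases}\qquad
V_-:=\begin{cases}\tilde\Upsilon_{\alpha,2},&\kappa>\frac1{p_1},\\ \Upsilon_{\alpha,1},&\kappa<\frac1{p_1},\end{cases}\qquad
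V_+:=\begin{cases}\tilde\Upsilon_{\alpha,1},&\kappa>\frac1{p_2},\\ \Upsilon_{\alpha,2},&\kappa<\frac1{p_2}.\end{cases}
\]
The exponent is $H(\gamma_0)=p_1\kappa$, and $H(\gamma)=H_1+\gamma H_2$ with $H_1,H_2$ from Table~\ref{tab} for $\gamma\ne\gamma_0$.
\end{theorem}

\begin{proof}
Exchanging the coordinates and replacing $(\lambda,\gamma)$ by $(\lambda^\gamma,1/\gamma)$ turns the case $\gamma>\gamma_0$ into the case $\gamma<\gamma_0$. So let $\gamma\le\gamma_0$. We have
\[
X((\mbt_0,\mbt_0+\mba])=\int_{\R^2}\Delta^{\mba}g(\mbt_0-\mbu)M(\d\mbu).
\]
Since the law of $M$ is shift invariant, we may put $\mbt_0=\0$ in this integral.

From $\kappa<P$ we get $H(\gamma_0)<p_1P=1+\gamma_0$. In each row of Table~\ref{tab}, one of $H_1,H_2$ lies in $(0,1)$ and the other is $0$ or $1$. Hence $H(\gamma)<1+\gamma$ in all cases. By Proposition~\ref{far} and \eqref{negl} with $r=1$, we may therefore replace $g$ by $\zeta g$. After this replacement, for any $r>0$,
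\begin{equation}\label{zoom}
X((\0,\lambda^\Gamma\mbt])=r^\kappa M_r\big(\Delta_1^{\mu_1t_1}\Delta_2^{\mu_2t_2}g_r\big),\qquad\mu_1:=\lambda r^{-1/p_1},\quad\mu_2:=\lambda^\gamma r^{-1/p_2}.
\end{equation}
By the Cram\'er--Wold device it is enough to consider linear combinations of \eqref{zoom} over finitely many points $\mbt$. It remains to choose $r$.

\medskip
\noi\underline{Case $\gamma=\gamma_0$.} Take $r=\lambda^{p_1}$. Then $\mu_1=\mu_2=1$ and $r^\kappa=\lambda^{H(\gamma)}$. Propositions~\ref{kernels}(i) and~\ref{noise} give the limit $\Upsilon_{\alpha,0}$.

\medskip
\noi\underline{Case $\gamma<\gamma_0$, $\kappa>1/p_1$.} Take $r=\lambda^{\gamma p_2}$. Then $\mu_2=1$, $\mu_1=\lambda^{1-\gamma/\gamma_0}\to0$ and $r^\kappa\mu_1=\lambda^{H(\gamma)}$. Propositions~\ref{kernels}(ii) and~\ref{noise} give the limit $\tilde\Upsilon_{\alpha,2}$.

\medskip
\noi\underline{Case $\gamma<\gamma_0$, $\kappa<1/p_1$.} Take $r=\lambda^{p_1}$. Then $\mu_1=1$, $\mu_2=\lambda^{\gamma-\gamma_0}\to\infty$ and $r^\kappa=\lambda^{H(\gamma)}$. By Proposition~\ref{kernels}(iii) and the shift invariance of $\|\cdot\|_\alpha$,
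\[
\Delta_1^{t_1}\Delta_2^{\mu_2t_2}g_r=(\Delta_1^{t_1}g_0)(\cdot+\mu_2t_2\mbe_2)-\Delta_1^{t_1}g_0+o(1)\qquad\text{in }L_\alpha.
\]
Apply Proposition~\ref{noise} to a linear combination of these kernels, with $\mu=\mu_2$ and with $S$ consisting of $0$ and the ordinates $t_2$ that occur. The limit is the same linear combination of the variables $(W^{(t_2)}-W^{(0)})(\Delta_1^{t_1}g_0)=\Upsilon_{\alpha,1}(\mbt)$. This proves Theorem~\ref{main}.
\end{proof}

\section{Concluding comments}\label{sec5}

\noi 1. Some assumptions of \cite{PS} were not used. These are the restriction $P\ne1$ and, for $\alpha\ge1$, the integrability of $|\partial_1g|^\alpha$ and $|\partial_2g|^\alpha$ at infinity. For $J=\{1,2\}$, the $o$ in \eqref{G} may also be weakened to $O$.

\medskip
\noi 2. The proof does not need the two sides of the rectangle to be powers of each other. Replace $(\lambda,\lambda^\gamma)$ by any $\lambda_1,\lambda_2\downarrow0$ and normalize by $\lambda_1^{H_1}\lambda_2^{H_2}$. Taking $r=\lambda_1^{p_1}$ or $r=\lambda_2^{p_2}$ as above gives the limit $V_-$ if $\lambda_1^{p_1}/\lambda_2^{p_2}\to0$, and $V_+$ if $\lambda_1^{p_1}/\lambda_2^{p_2}\to\infty$.

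\medskip
\noi 3. For $\alpha<1$, a majorant outside one large ball is not enough, as stated in Remark~\ref{remsmall}. Let $M$ be symmetric $\alpha$-stable and let $g$ satisfy our assumptions. Take $\phi$ supported in $[0,1]$, smooth away from $0$, and equal to $x^2\sin(x^{-N})$ for small $x>0$. It is differentiable everywhere. Adding $f(\mbu):=\phi(u_1-1)\phi(u_2-1)$ to $g$ affects neither (G)$_\alpha$, nor the existence of $X$, nor the behaviour of $g$ at infinity. For small $a>0$ put $\ell:=(Na)^{1/(N+1)}$. On a fixed proportion of $[\ell,2\ell]$ we have $|\phi(x+a)-\phi(x)|\ge c\ell^2$, with $c>0$ independent of $a$. Hence, for some $c'>0$,
\[
\|\Delta_1^\lambda\Delta_2^{\lambda^\gamma}f\|_\alpha\ge c'\lambda^{(1+\gamma)(2+1/\alpha)/(N+1)} .
\]
For large $N$ the exponent is smaller than $H(\gamma)$. The left-hand side of \eqref{Vlim} for the kernel $g+f$ is then not tight.

\end{document}
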